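# A minimal sampling theorem on the sphere with fast transforms and polynomial stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** A scalar signal on the sphere band-limited at $L$ has $L^2$ degrees of freedom. We construct a sampling theorem that uses exactly $L^2$ samples, selected from an equiangular grid in $O(L^2)$ operations. Its forward and inverse transforms are exact and cost $O(L^2\log L)$ arithmetic operations, and we prove that errors in the samples are amplified by at most $O(L^4)$. By comparison, the theorem of McEwen & Wiaux uses about $2L^2$ samples and $O(L^3)$ operations. The fastest earlier transform on $L^2$ samples also costs $O(L^3)$ and, to our knowledge, has no proved polynomial bound on error amplification. For every spin $s$ we give exact transforms on the optimal number $L^2-s^2$ of samples, with cost $O(L^2\log^2L)$ and no precomputation. If a precomputation is allowed, then for each fixed spin the cost is $O(L^2\log L)$ and the amplification is $O(L^5)$.

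## I. Introduction

Measurements indexed by direction arise in cosmology, geophysics, acoustics and medical imaging, and are usually interpreted through their spherical harmonic coefficients. In diffusion magnetic resonance imaging each sample is expensive to acquire. In studies of the cosmic microwave background the band-limit runs into the thousands, and polarisation brings in signals of spin $\pm2$. One therefore wants transforms that need few samples and few operations, for scalar and spin signals alike.

A sampling theorem specifies a finite set of points from which every signal band-limited at $L$ can be recovered exactly. McEwen & Wiaux [1] proved such a theorem for any spin, with $(L-1)(2L-1)+1$ samples and transforms of complexity $O(L^3)$. This is roughly twice the dimension $L^2-s^2$ of the signal space. When the redundancy is removed, sensitivity to errors in the samples becomes the main difficulty. For a sample set $X$ we measure it by the least constant $\Lambda(X)$ such that

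$$
\|f\|_\infty\le\Lambda(X)\max_{x\in X}|f(x)| \tag{1}
$$

for all band-limited $f$. When $|X|$ equals the dimension, $\Lambda(X)$ is the Lebesgue constant of interpolation on $X$.

We assess sampling theorems by (i) the number of samples, (ii) the complexity of the transforms, (iii) the growth of $\Lambda$, and (iv) the precomputation required. Our main result, Theorem 2, gives a set of $L^2$ points, constructed in $O(L^2)$ operations, with scalar transforms of complexity $O(L^2\log L)$ and with $\Lambda=O(L^4)$. Theorems 1 and 3 treat arbitrary spin with $L^2-s^2$ samples.

Earlier work is surveyed in Sec. II, and Sec. III collects the preliminaries. The sampling theorems are derived in Sec. IV and compared with existing ones in Sec. V. We conclude in Sec. VI.

## II. Review

The classical sampling theorems rest on quadrature. Driscoll & Healy [2] use $N_{\rm DH}\sim4L^2$ equiangular samples and reach complexity $O(L^2\log^2L)$ with the help of precomputed data. Gauss-Legendre quadrature requires $N_{\rm GL}=L(2L-1)$ samples. By extending signals periodically to the torus, McEwen & Wiaux [1] obtain $N_{\rm MW}=(L-1)(2L-1)+1$ on an equiangular grid. Quasi-linear transforms, accurate to a prescribed tolerance, are available on such redundant grids (*e.g.* [3], [4]). In exact arithmetic, fast conversion between Jacobi and monomial bases was developed by Bostan, Salvy & Schost [5].

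The optimal number of samples is reached by interpolation. It has long been known that rings carrying $1,3,\dots,2L-1$ points determine a scalar band-limited signal; see Xu [6] and zu Castell *et al.* [7] for this and related configurations. Khalid, Kennedy & McEwen [8] developed an $O(L^4)$ transform on such rings, which Elahi *et al.* [9] extended to spin signals with $L^2-s^2$ samples.

The work closest to ours is that of Khalid [10], who gives an exact scalar transform on $L^2$ samples with complexity $O(L^3)$. It uses weighted Lagrange functions in colatitude, which he traces to a 1972 report on geophysical sampling and which we also use. In [8]–[10] the longitudes are equally spaced on each ring and the harmonic orders are eliminated in turn, so that an error may pass through about $L$ stages. Accuracy is studied there through quantities attached to each order, an error propagation model and experiments. We know of no proof that $\Lambda$ grows polynomially for these schemes.

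Polynomial growth is known for unstructured points. Extremal systems, which maximise the interpolation determinant, satisfy $\Lambda\le L^2$ [11], and approximations to them can be extracted from a grid by dense linear algebra [12], [13]. No fast transform is known for these points. In the other direction, $\Lambda$ is at least of order $\sqrt L$ for every set of $L^2$ points (see [14, Sec. 5.2]).

On product domains, structured points with polynomially growing Lebesgue constants are obtained by intertwining nested one-dimensional sequences. This was shown by Calvi & Phung [15], [16] and developed further in [17], [18]. The sequences used are Leja sequences, in which each point maximises the product of its distances to the earlier ones. On the circle they are given by bit reversal. On the real line, polynomial bounds were proved by Andrievskii & Nazarov [19] and sharpened by Pouchol [20].

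Here we carry the intertwining construction over to the sphere. The signal space is not of product type, since the colatitude profile of order $m$ carries the weight $\sin^{|m|}\theta$ and the profile spaces are nested only in steps of two. We handle the parity with an adapted basis in longitude. We handle the weights with a Leja sequence whose weight changes at every step, for which we prove a hyperbolic analogue of the Andrievskii-Nazarov estimate.

## III. Harmonic Analysis on the Sphere

### A. Spin spherical harmonics

Let $\theta$ denote colatitude and $\varphi$ longitude. The signals of integer spin $s$ band-limited at $L$ form the space ${}_s\mathcal H_L$ of sums

$$
f=\sum_{\ell=|s|}^{L-1}\sum_{m=-\ell}^{\ell}f_{\ell m}\,{}_sY_{\ell m},
$$

where the harmonics ${}_sY_{\ell m}$ are orthonormal and follow the conventions of [1]. The dimension is $L^2-s^2$. Complex conjugation exchanges the spins $s$ and $-s$, so in all derivations we take $0\le s<L$. We write $n=L-1$ throughout. No sample is placed at a pole, and suprema are taken over $0<\theta<\pi$.

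### B. Wigner functions

Put $\alpha=|m+s|$, $\beta=|m-s|$ and $\ell_0=(\alpha+\beta)/2=\max(|m|,s)$. The expression of the Wigner $d$-functions by Jacobi polynomials [1], [21] gives

$$
{}_sY_{\ell m}=c_{\ell m}\,\sin^\alpha\tfrac\theta2\,\cos^\beta\tfrac\theta2\;P^{(\alpha,\beta)}_{\ell-\ell_0}(\cos\theta)\,e^{\mathrm im\varphi}. \tag{2}
$$

Here $c_{\ell m}\neq0$ is $\pm\sqrt{(2\ell+1)/4\pi}$ times the square root of a ratio of factorials. After a shift of index, the standard expansion [22, (4.21.2)] reads

$$
P^{(\alpha,\beta)}_{\ell-\ell_0}(\cos\theta)=\frac{(\ell-\ell_0+\alpha)!}{(\ell+\ell_0)!}\sum_{u=\ell_0}^{\ell}\binom{\ell+u}{2u}\frac{(2u)!\,\bigl(-\sin^2\frac\theta2\bigr)^{u-\ell_0}}{(u-\ell_0)!\,(u-\ell_0+\alpha)!}. \tag{3}
$$

We write $f=\sum_{|m|\le n}F_m(\theta)e^{\mathrm im\varphi}$ and call $F_m$ the profile of order $m$. For $s=0$, (2) shows that $F_m\in W_{|m|}$, where

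$$
W_k=\{\sin^k\theta\;Q(\cos\theta):\deg Q\le n-k\},\qquad W_{k+2}\subset W_k. \tag{4}
$$

The inclusion holds because $\sin^2\theta=1-\cos^2\theta$. We set $W_k=\{0\}$ for $k>n$.

### C. Polynomials

Complexity is counted in exact arithmetic, with unit cost for field operations, comparisons, square roots and roots of unity. We use the following facts about polynomials of degree at most $N$.

- Products, division with remainder and discrete Fourier transforms cost $O(N\log N)$ by fast Fourier transforms (FFTs). Evaluation or interpolation at $N+1$ arbitrary distinct points costs $O(N\log^2N)$ [23, Chs. 8–10].
- A Möbius substitution $Q(x)\mapsto(cx+d)^NQ\bigl(\frac{ax+b}{cx+d}\bigr)$, with $ad\ne bc$, costs $O(N\log N)$. Indeed, it is composed of scalings, a reversal and translations, and a translation reduces to one convolution [24].

We also use two classical inequalities for a trigonometric polynomial $T$ of degree at most $n$ [25, Sec. 5.1]. Bernstein's inequality states that $\|T^{(k)}\|_\infty\le n^k\|T\|_\infty$. Riesz's lemma states that if $|T|$ is maximal at $\theta^\star$, then $|T(\theta)|\ge\|T\|_\infty\cos n(\theta-\theta^\star)$ whenever $n|\theta-\theta^\star|\le\pi/2$. Hence, on any set of $4L$ equally spaced points of the circle,

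$$
\max|T|\ge\|T\|_\infty/\sqrt2. \tag{5}
$$

## IV. Fast Spherical Harmonic Transform

We first express band-limited signals as polynomials, which yields a fast transform on arbitrary rings. We then define a particular sample set, derive faster transforms for it and prove its stability. Finally we extend the stable construction to spin signals.

### A. Harmonic formulation

Let $r=\tan(\theta/2)$, so that

$$
\sin^2\tfrac\theta2=\frac{r^2}{1+r^2},\qquad e^{\mathrm i\theta}=\frac{1+\mathrm ir}{1-\mathrm ir}. \tag{6}
$$

By (2), ${}_s\mathcal H_L$ consists precisely of the functions

$$
f=(1+r^2)^{-n}\sum_{|m|\le n}r^{|m+s|}\,Q_m(r^2)\,e^{\mathrm im\varphi},\qquad\deg Q_m\le n-\max(|m|,s). \tag{7}
$$

By (6), each profile is a trigonometric polynomial of degree at most $n$, and $F_m(-\theta)=(-1)^{m+s}F_m(\theta)$. This is the periodic extension of [1]. Define the equiangular grids

$$
\Theta=\Bigl\{\frac{\pi(2t+1)}{4L}:0\le t<2L\Bigr\},\qquad\mathcal G_K=\Theta\times\Bigl\{\frac{2\pi u}{K}:0\le u<K\Bigr\},
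$$

where $2L\le K\le4L$. We show that the different descriptions of $f$ can be converted into one another rapidly.

The values on $\mathcal G_K$ correspond, through FFTs in $\varphi$, to the values of the profiles on $\Theta$. Parity extends these to the $4L$ equally spaced points $\pm\Theta$, and FFTs in $\theta$ give the Fourier coefficients of the profiles. The second substitution in (6) converts these to the coefficients of the $Q_m$. Every step is reversible and costs $O(L^2\log L)$ in total.

The passage to harmonic coefficients is a Jacobi conversion of the kind treated in [5], and we give a direct argument for our parameters. The first substitution in (6) converts $Q_m$ to the expansion of $F_m/(\sin^\alpha\frac\theta2\cos^\beta\frac\theta2)$ in powers of $\sin^2\frac\theta2$. By (3), this expansion is obtained from $(f_{\ell m})_\ell$ by two invertible diagonal scalings and the block $u,\ell\ge\ell_0$ of the triangular matrix $\mathsf T=\bigl[\binom{\ell+u}{2u}\bigr]_{0\le u,\ell\le n}$. The inverse of this block is the corresponding block of $\mathsf T^{-1}$. It therefore suffices to apply $\mathsf T^{\pm1}$ rapidly.

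For this we use the Chebyshev identity

$$
\sum_{|m'|\le\ell}e^{\mathrm im'\theta}=\sum_{u=0}^{\ell}\frac{2\ell+1}{2u+1}\binom{\ell+u}{2u}\bigl(-4\sin^2\tfrac\theta2\bigr)^u.
$$

It shows that, up to diagonal scalings, $\mathsf T$ converts a combination of Dirichlet kernels into a polynomial in $\sin^2\frac\theta2$. This conversion consists of partial sums, which give the Fourier coefficients, followed by the two substitutions (6). It costs $O(L\log L)$ in either direction. We have shown the following.

**Lemma 1.** *For $f\in{}_s\mathcal H_L$, the harmonic coefficients, the coefficients of the $Q_m$, the Fourier coefficients on the torus and the values on $\mathcal G_K$ can be computed from one another in $O(L^2\log L)$ operations, uniformly in $s$.*

### B. Arbitrary rings

Take any distinct colatitudes $\theta_0,\dots,\theta_{n-s}\in(0,\pi)$, and any $2(n-j)+1$ distinct longitudes on ring $j$. The total number of samples is $L^2-s^2$. Put $r_j=\tan(\theta_j/2)$, $t_j=r_j^2$ and $\omega_j(t)=\prod_{i<j}(t-t_i)$. Expand $Q_m$ in this Newton basis and denote its partial sums by $E_{jm}$:

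$$
Q_m=\sum_j\gamma_{jm}\,\omega_j,\qquad E_{jm}=\sum_{i<j}\gamma_{im}\,\omega_i.
$$

The degree condition in (7) says that $\gamma_{jm}=0$ unless $j\le n-s$ and $|m|\le n-j$. Since $\omega_i(t_j)=0$ for $i>j$, on ring $j$ we have

$$
(1+t_j)^nf(\theta_j,\varphi)-\sum_{|m|\le n}r_j^{|m+s|}E_{jm}(t_j)\,e^{\mathrm im\varphi}=\omega_j(t_j)\sum_{|m|\le n-j}r_j^{|m+s|}\gamma_{jm}\,e^{\mathrm im\varphi}. \tag{8}
$$

Once the earlier rings have been processed, the left side is known at $2(n-j)+1$ longitudes. These values determine the trigonometric polynomial on the right, and hence every $\gamma_{jm}$. Given the numbers $E_{jm}(t_j)$ and $\omega_j(t_j)$, this takes one evaluation and one interpolation in $e^{\mathrm i\varphi}$, at cost $O(L\log^2L)$.

We supply these numbers by bisection. For an interval $I$ of ring indices starting at $u$, let $\omega_I=\prod_{j\in I}(t-t_j)$. The recursive step for $I$ receives $\omega_u$ and all $E_{um}$ modulo $\omega_I$, and returns

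$$
R_{Im}=\sum_{j\in I}\gamma_{jm}\,\omega_j/\omega_u.
$$

If $I=\{j\}$, the residues are the numbers needed in (8), which we solve. Otherwise we split $I$ into a first half $I'$ and a second half $I''$ starting at $u''$. We reduce the inputs modulo $\omega_{I'}$ and process $I'$. We then form

$$
\omega_{u''}=\omega_u\,\omega_{I'},\qquad E_{u''m}=E_{um}+\omega_uR_{I'm}
$$

modulo $\omega_{I''}$, process $I''$, and return $R_{Im}=R_{I'm}+\omega_{I'}R_{I''m}$.

Apart from its recursive calls, a step with $|I|>1$ costs $O(|I|\log|I|)$ for each $m$. Each of the $O(\log L)$ levels therefore costs $O(L^2\log L)$, and the single-ring steps cost $O(L^2\log^2L)$ together. The outermost call returns the $Q_m$, to which Lemma 1 applies. For the inverse transform we evaluate each $Q_m$ at all $t_j$ and then evaluate (7) on each ring. This establishes our first result.

**Theorem 1.** *Let $|s|<L$. Choose any $L-|s|$ distinct rings away from the poles, and any $2(L-j)-1$ distinct points on ring $j$, for $0\le j<L-|s|$. These $L^2-s^2$ samples determine every $f\in{}_s\mathcal H_L$. The forward and inverse transforms can be computed exactly in $O(L^2\log^2L)$ operations, uniformly in $s$ and without precomputation.*

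### C. Discretisation

Arbitrary rings need not be stable, so we now choose the points. From here until Sec. IV-H we take $s=0$.

For $j=0,\dots,n$ in turn, let $\theta_j$ be any point of $\Theta$ that maximises $|\Omega_j|$ over $\Theta$, where

$$
\Omega_j(\theta)=\sin^{n-j}\theta\prod_{i<j}(\cos\theta-\cos\theta_i)\in W_{n-j}. \tag{9}
$$

On $\Theta$ this function vanishes only at the earlier rings, so the $\theta_j$ are distinct. Since $\Omega_{j+1}=\Omega_j\,(\cos\theta-\cos\theta_j)/\sin\theta$, the whole sequence is found in $O(L^2)$ operations.

The longitudes are obtained by bit reversal. If $k=\sum_ck_c2^c$ with $k_c\in\{0,1\}$, set

$$
\varphi_k=\pi\sum_ck_c\,2^{-c-1}.
$$

When $K$ is a power of two, $\varphi_0,\dots,\varphi_{K-1}$ are the multiples of $\pi/K$ in $[0,\pi)$, and

$$
\varphi_{uK+k}=\varphi_{uK}+\varphi_k\qquad(u\ge0,\ 0\le k<K). \tag{10}
$$

Our sample set is

$$
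X_L=\{(\theta_j,\varphi_k):j+k\le n\}\;\cup\;\{(\theta_j,\varphi_k+\pi):j+k<n\}. \tag{11}
$$

Ring $j$ carries $2(n-j)+1$ points, so $|X_L|=L^2$. Let $M$ be the least power of two with $M\ge L$. Then $X_L\subset\mathcal G_{2M}$.

### D. Nested expansion in longitude

Let $V_K$ be the span of $e^{\mathrm im\varphi}$ for $-K<m\le K$, and let

$$
\eta_k(\varphi)=\prod_{i<k}2\sin(\varphi-\varphi_i).
$$

The frequencies of $\eta_k$ lie in $\{-k,-k+2,\dots,k\}$. Every $g\in V_K$ has a unique expansion

$$
g(\varphi)=\sum_{k<K}\eta_k(\varphi)\bigl[A_k+B_k\,e^{\mathrm i(\varphi-\varphi_k)}\bigr]. \tag{12}
$$

To see this, note that term $k$ lies in $V_{k+1}$ and vanishes at $\varphi_i$ and $\varphi_i+\pi$ for $i<k$. At $\varphi_k$ and $\varphi_k+\pi$ it takes the values

$$
\eta_k(\varphi_k)(A_k+B_k)\qquad\text{and}\qquad(-1)^k\eta_k(\varphi_k)(A_k-B_k), \tag{13}
$$

with $\eta_k(\varphi_k)\ne0$. The $2K$ functions in (12) are therefore independent and form a basis of $V_K$.

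The expansion can be computed by a splitting like that of the FFT. If $K$ is a power of two, then $\eta_K=\pm2\sin K\varphi$. Any $g\in V_{2K}$ can be written as $g_1+\eta_Kg_2$ with $g_1,g_2\in V_K$ in $O(K)$ operations, because the Fourier coefficients of $g_2$ can be read from those of $g$ outside $(-K,K]$. By (10), $\eta_{K+k}(\varphi)=\eta_K(\varphi)\,\eta_k(\varphi-\varphi_K)$ for $k<K$. The coefficients of $g$ in (12) are thus those of $g_1$, followed by those of $g_2(\cdot+\varphi_K)$. By recursion, conversion between (12) and Fourier coefficients in $V_M$ costs $O(M\log M)$ in either direction.

Now let $f\in{}_0\mathcal H_L$, and expand $f(\theta,\cdot)\in V_M$ with coefficients $A_k(\theta)$ and $B_k(\theta)$. Assign degree $k$ to $\eta_k$ and degree $k+1$ to $\eta_ke^{\mathrm i(\varphi-\varphi_k)}$. Exactly $|m|+1$ basis functions have degree at most $|m|$ and of the same parity as $m$. Their frequencies lie in $\{-|m|,-|m|+2,\dots,|m|\}$, which also has $|m|+1$ elements, so $e^{\mathrm im\varphi}$ is a combination of them.

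The coefficient of a basis function of degree $k$ is therefore a combination of profiles $F_m$ with $|m|\ge k$ and $m\equiv k\pmod2$. By (4),

$$
A_k\in W_k,\qquad B_k\in W_{k+1}. \tag{14}
$$

### E. Forward transform

A function in $W_k$ is determined by its values at $\theta_0,\dots,\theta_{n-k}$. The corresponding Lagrange functions are

$$
S_{kj}(\theta)=\Bigl(\frac{\sin\theta}{\sin\theta_j}\Bigr)^k\prod_{i\le n-k,\ i\ne j}\frac{\cos\theta-\cos\theta_i}{\cos\theta_j-\cos\theta_i},\qquad0\le j\le n-k. \tag{15}
$$

On ring $j$, let $g_j\in V_M$ agree with $f$ at the sampled longitudes and vanish at the other longitudes of $\mathcal G_{2M}$. Let $a_{jk}$ and $b_{jk}$ be its coefficients in (12). The difference $g_j-f(\theta_j,\cdot)$ vanishes at the sampled longitudes. Applying (13) successively for $k=0,1,\dots,n-j$ gives

$$
\begin{aligned}
&A_k(\theta_j)=a_{jk},\quad B_k(\theta_j)=b_{jk}&&\text{if }j+k<n,\\
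&A_k(\theta_j)+B_k(\theta_j)=a_{jk}+b_{jk}&&\text{if }j+k=n.
\end{aligned}
$$

In view of (14), these data determine first $B_k$ and then $A_k$. For $0\le k\le n$,

$$
\begin{aligned}
B_k&=\sum_{j<n-k}b_{jk}\,S_{k+1,j},\\
A_k&=\sum_{j<n-k}a_{jk}\,S_{kj}+\bigl[a_{n-k,k}+b_{n-k,k}-B_k(\theta_{n-k})\bigr]S_{k,n-k}.
\end{aligned} \tag{16}
$$

Different values of $k$ do not interact in (16). This is what prevents errors from compounding from one order to the next.

To evaluate (16) on $\Theta$, define $\Xi_k(\theta)=\sin^k\theta\prod_{i\le n-k}(\cos\theta-\cos\theta_i)$ for $\theta\in\Theta$, omitting the vanishing factor if there is one. These numbers can be tabulated recursively for all $k$ in $O(L^2)$ operations. If $\theta\in\Theta$ is not one of $\theta_0,\dots,\theta_{n-k}$, then

$$
S_{kj}(\theta)=\frac{\Xi_k(\theta)}{\Xi_k(\theta_j)(\cos\theta-\cos\theta_j)}=-\frac{\Xi_k(\theta)}{2\sin\theta\;\Xi_k(\theta_j)}\Bigl[\cot\frac{\theta-\theta_j}2+\cot\frac{\theta+\theta_j}2\Bigr].
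$$

Up to diagonal scalings, each sum in (16) is therefore a cyclic convolution on $\pm\Theta$, with the unused singular entry of the kernel set to zero. It costs $O(L\log L)$. At the points $\theta_0,\dots,\theta_{n-k}$ the values are already known. The algorithm is as follows.

> **procedure** Forward Transform (samples of $f$ on $X_L$)
> 1. On each ring, set the missing values to zero and compute $a_{jk}$ and $b_{jk}$.
> 2. For each $k$, evaluate $B_k$ and then $A_k$ on $\Theta$ by (16).
> 3. For each $\theta\in\Theta$, sum (12) to obtain $f$ on $\mathcal G_{2M}$.
> 4. Convert to harmonic coefficients by Lemma 1 and **return** $f_{\ell m}$.

Each step costs $O(L^2\log L)$.

### F. Inverse transform

Since $X_L$ is part of an equiangular grid, the inverse transform is immediate and also costs $O(L^2\log L)$.

> **procedure** Inverse Transform ($f_{\ell m}$)
> 1. Compute $f$ on $\mathcal G_{2M}$ by Lemma 1.
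> 2. **return** the values on $X_L$.

### G. Stability

Let $\epsilon=\max_{X_L}|f|$. We bound in turn the coefficients $a_{jk}$ and $b_{jk}$, the distance of the rings from the poles, and the functions $S_{kj}$.

*1) Longitude.* Put $\zeta=e^{2\mathrm i\varphi}$, $\zeta_i=e^{2\mathrm i\varphi_i}$ and $\pi_k(\zeta)=\prod_{i<k}(\zeta-\zeta_i)$, so that $|\eta_k(\varphi)|=|\pi_k(\zeta)|$. Define

$$
\sigma_k=\sum_{i\le k}\frac1{|\pi_{k+1}'(\zeta_i)|}.
$$

The part of $g_j$ whose frequencies have the parity of $k$ is $\tilde g(\varphi)=\frac12[g_j(\varphi)+(-1)^kg_j(\varphi+\pi)]$. At $\varphi_0,\dots,\varphi_k$ we have $|\tilde g|\le\epsilon$, and the terms of (12) with index above $k$ vanish. The terms with index below $k$ lie in $V_k$. At these $k+1$ points, therefore,

$$
e^{\mathrm i(k-2)\varphi}\,\tilde g(\varphi)=U(\zeta)+a_{jk}\,e^{\mathrm i(k-2)\varphi}\,\eta_k(\varphi)
$$

for a polynomial $U$ of degree less than $k$.

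Take the divided difference at $\zeta_0,\dots,\zeta_k$, that is, sum the values with weights $1/\pi'_{k+1}(\zeta_i)$. This annihilates $U$. The last term contributes a number of modulus $|a_{jk}|$, since $\eta_k(\varphi_i)=0$ for $i<k$ and $|\eta_k(\varphi_k)|=|\pi'_{k+1}(\zeta_k)|$. The same argument applies to $b_{jk}$, using the opposite parity and the factor $e^{\mathrm i(k-1)\varphi}$. Hence

$$
|a_{jk}|,\ |b_{jk}|\le\sigma_k\,\epsilon. \tag{17}
$$

We estimate $\sigma_k$ from the binary structure of the sequence, as in [15]. By (10), the product of $\zeta-\zeta_i$ over a block $u2^c\le i<(u+1)2^c$ is $\zeta^{2^c}$ minus a constant of modulus one. Let $k<2^b$ have $\nu$ binary digits equal to one. The range $0\le i<k$ splits into $\nu$ such blocks, so $\|\eta_k\|_\infty\le2^\nu$.

The range $k<i<2^b$ splits into $b-\nu$ blocks of distinct lengths. The polynomial $\rho(\zeta)=\prod_{k<i<2^b}(\zeta-\zeta_i)$ thus has exactly $2^{b-\nu}$ non-zero coefficients, all of modulus one. Since $\pi_{k+1}\rho=\zeta^{2^b}-1$, the Cauchy-Schwarz inequality and the discrete Parseval identity give

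$$
\sigma_k=2^{-b}\sum_{i<2^b}|\rho(\zeta_i)|\le2^{(b-\nu)/2}.
$$

By the binomial theorem, $\sum_{k<2^b}\sigma_k\|\eta_k\|_\infty\le(2+\sqrt2)^b$. Grouping the indices $2^{b-1}\le k<2^b$, we obtain

$$
\sum_{k\ge0}\frac{\sigma_k\|\eta_k\|_\infty}{(k+1)^2}\le1+\sum_{b\ge1}\frac{(2+\sqrt2)^b}{4^{b-1}}<25. \tag{18}
$$

*2) Distance from the poles.* Let $0\ne F\in W_k$, and let a maximiser of $|F|$ over $\Theta$ lie at distance $\vartheta$ from the nearer pole. The trigonometric polynomial $F$ has zeros of order at least $k$ at $0$ and $\pi$. Taylor's theorem, Bernstein's inequality and (5) give $(L\vartheta)^k\ge k!/\sqrt2$.

For $k\ge1$ we have $k!/\sqrt2\ge((k+1)/3)^k$. This holds for $k=1$ and follows by induction from $(1+\frac1{k+1})^{k+1}<3$. Hence

$$
\vartheta\ge\frac{k+1}{3L}. \tag{19}
$$

For $k=0$, (19) holds at every point of $\Theta$.

Let $\Theta_k$ be the set of points of $\Theta$ that satisfy (19). By (9) it contains $\theta_0,\dots,\theta_{n-k}$. It also contains a maximiser of each $|S_{kj}|$ over $\Theta$.

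*3) Colatitude.* Fix $k$, put $J=n-k$, and fix $j\le J$. We use the Mercator coordinate centred at ring $j$,

$$
v=\log\cot\tfrac\theta2-\log\cot\tfrac{\theta_j}2.
$$

Let $v_i$ and $\mathcal V$ be the images of $\theta_i$ and $\Theta_k$, so that $v_j=0$. Since $|\mathrm dv/\mathrm d\theta|\ge1$, distinct points of $\mathcal V$ are at least $\delta=\pi/(2L)$ apart. By (19), the diameter $\Delta$ of $\mathcal V$ satisfies

$$
e^\Delta\le\cot^2\frac{k+1}{6L}\le\frac{36L^2}{(k+1)^2}. \tag{20}
$$

The identity $\cos\theta-\cos\theta_i=\sin\theta\,\sin\theta_i\,\sinh(v-v_i)$ shows that $\Omega_u$ is a constant multiple of $\sin^n\theta\prod_{i<u}\sinh(v-v_i)$. In this form the weight no longer depends on $u$. For $j<u\le J+1$ define

$$
G_u(v)=\Bigl|\frac{\Omega_j(\theta)}{\Omega_j(\theta_j)}\,\sinh v\prod_{j<i<u}\frac{\sinh(v-v_i)}{\sinh v_i}\Bigr|.
$$

Then $G_{J+1}(v)=|S_{kj}(\theta)\sinh v|$, and $G_u$ is proportional to $|\Omega_u|$ for $u\le J$. The choice of the rings therefore gives, for $v\in\mathcal V$ and $j<u\le J$,

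$$
G_{j+1}(v)\le|\sinh v|,\qquad G_u(v)\le G_u(v_u),\qquad G_{u+1}(v)=G_u(v)\Bigl|\frac{\sinh(v-v_u)}{\sinh v_u}\Bigr|. \tag{21}
$$

These relations keep their form under $v\mapsto-v$.

Following Andrievskii & Nazarov [19], we track a geometric mean of two values on opposite sides of the origin, weighted so that their barycentre is the origin. As in [20], we control it by a potential, which here must be adapted to the hyperbolic sine. For $a,b>0$ put

$$
\tau=\frac a{a+b},\qquad h=\frac{ab}{a+b},\qquad\chi(t)=1-e^{-2t},\qquad\Psi(a,b)=\chi(h)^2\,e^{2\sqrt{ab}}.
$$

Let $C_\delta=1/\chi(\delta/2)\le1+1/\delta$. We claim that for $j<u\le J+1$,

$$
G_u(-a)^{1-\tau}\,G_u(b)^{\tau}\le C_\delta\,\Psi(a,b)\qquad\text{whenever }a,b>0\text{ and }-a,b\in\mathcal V. \tag{22}
$$

The proof is by induction on $u$, and uses the log-concavity of $\sinh$ and $\chi$ on $(0,\infty)$. For $u=j+1$, the left side is at most

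$$
\sinh\bigl((1-\tau)a+\tau b\bigr)=\sinh2h\le e^{2h}\chi(h).
$$

This is at most $C_\delta\Psi(a,b)$, because $\delta/2\le h\le\sqrt{ab}$.

Suppose that (22) holds for $u$, and put $y=v_u$. By symmetry we may assume $y>0$. On passing to $u+1$, the left side of (22) is multiplied by

$$
\Gamma=\frac{\sinh^{1-\tau}(y+a)\,\sinh^{\tau}|y-b|}{\sinh y}\le\frac{\sinh\bigl((1-\tau)(y+a)+\tau|y-b|\bigr)}{\sinh y}.
$$

If $y\ge b$, the argument in the last numerator equals $y$. Then $\Gamma\le1$ and (22) persists.

If $y<b$, let $\tau'=a/(a+y)$ and $h'=ay/(a+y)$ be the parameters of the pair $(a,y)$. The argument now equals $y+2\tau(b-y)=\lambda y$, where $\lambda=2h/h'-1>1$. Thus

$$
\Gamma\le e^{2\tau(b-y)}\,\frac{\chi(\lambda y)}{\chi(y)}.
$$

Since $\sqrt{ab}+\sqrt{ay}\le a+b$, the exponent satisfies

$$
\tau(b-y)=\frac{ab-ay}{a+b}\le\sqrt{ab}-\sqrt{ay}.
$$

The function $t\chi'(t)/\chi(t)=2t/(e^{2t}-1)$ is decreasing, so $\chi(\lambda t)/\chi(t)$ is decreasing in $t$. Using $y\ge h'$ and then log-concavity, we find

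$$
\frac{\chi(\lambda y)}{\chi(y)}\le\frac{\chi(2h-h')}{\chi(h')}\le\frac{\chi(h)^2}{\chi(h')^2}.
$$

Together these estimates give $\Gamma\le\Psi(a,b)/\Psi(a,y)$. Moreover, $G_u$ is maximal over $\mathcal V$ at $y$, and $\tau'>\tau$. The induction hypothesis for the pair $(a,y)$ therefore yields

$$
G_u(-a)^{1-\tau}G_u(b)^\tau\le G_u(-a)^{1-\tau'}G_u(y)^{\tau'}\le C_\delta\,\Psi(a,y).
$$

Multiplying by $\Gamma$ completes the proof of (22).

A second induction on $u$ now shows that

$$
G_u(v)\le4C_\delta\,e^\Delta\,|\sinh v|\qquad(v\in\mathcal V). \tag{23}
$$

For $u=j+1$ this follows from (21), and at $v=0$ both sides vanish. In the inductive step we may assume by symmetry that $v=b>0$. With $y=v_u$ there are three cases.

- If $y\ge b$, then $G_{u+1}(b)\le G_u(b)$.
- If $0<y<b$, then $G_{u+1}(b)\le G_u(y)\sinh b/\sinh y$, and we apply (23) at $y$.
- If $y=-a<0$, then $G_u(b)\le G_u(-a)$, so (22) gives $G_u(b)\le C_\delta\Psi(a,b)$. Hence
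$$
\frac{G_{u+1}(b)}{\sinh b}\le C_\delta\,\Psi(a,b)\,(\coth a+\coth b)\le4C_\delta\,e^{\Delta}.
$$
The last step uses $\coth a,\coth b\le2/\chi(h)$, $\chi(h)\le1$ and $2\sqrt{ab}\le a+b\le\Delta$.

This proves (23). Taking $u=J+1$ gives $|S_{kj}|\le4C_\delta e^\Delta$ on $\Theta_k$, where at $\theta_j$ we use $S_{kj}(\theta_j)=1$. By (5) and (20),

$$
\|S_{kj}\|_\infty\le4\sqrt2\Bigl(1+\frac{2L}\pi\Bigr)\frac{36L^2}{(k+1)^2}\le\frac{334\,L^3}{(k+1)^2}. \tag{24}
$$

*4) Combining the estimates.* The last Lagrange function is $S_{k,n-k}=\Omega_{n-k}/\Omega_{n-k}(\theta_{n-k})$, whose norm is at most $\sqrt2$ by (5). Inserting (17) and (24) into (16), we obtain

$$
\|B_k\|_\infty\le\frac{334L^4}{(k+1)^2}\,\sigma_k\epsilon,\qquad\|A_k\|_\infty\le(2+\sqrt2)\,\frac{334L^4}{(k+1)^2}\,\sigma_k\epsilon.
$$

Finally, (12) and (18) give

$$
\|f\|_\infty\le25\,(3+\sqrt2)\,334\,L^4\epsilon\le4\times10^4L^4\epsilon.
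$$

Together with the algorithms above, this proves our main result.

**Theorem 2.** *For every $L$, the set $X_L$ in (11) has exactly $L^2$ points and can be constructed in $O(L^2)$ operations. Every scalar signal band-limited at $L$ is determined by its samples on $X_L$. The forward and inverse transforms can be computed exactly in $O(L^2\log L)$ operations, including all set-up, and*

$$
\Lambda(X_L)\le4\times10^4\,L^4.
$$

### H. Spin signals

For $1\le s<L$ the profile spaces are no longer nested as in (4). We therefore start from the scalar set $X_{L-s}$ and add

$$
D=L^2-s^2-(L-s)^2=2s(L-s)
$$

further points.

Put $z=re^{\mathrm i\varphi}$, $p=n+s$ and $q=n-s$. Let $\Pi_{p,q}$ be the span of the monomials $z^a\bar z^b$ with $0\le a\le p$ and $0\le b\le q$. The terms of order $m$ in (7) correspond to the monomials with $a-b=m+s$, so

$$
{}_s\mathcal H_L=\bigl\{e^{-\mathrm is\varphi}(1+|z|^2)^{-n}P:P\in\Pi_{p,q}\bigr\}. \tag{25}
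$$

In the same way, ${}_0\mathcal H_{L-s}=(1+|z|^2)^{-q}\,\Pi_{q,q}$.

For a point $x$ with coordinate $z_x$ and longitude $\varphi_x$, let

$$
\kappa_x=\frac{e^{-\mathrm is(\varphi-\varphi_x)}\,(1+\bar z_xz)^{2s}}{(1+|z_x|^2)^s\,(1+|z|^2)^s}.
$$

Then $\kappa_x(x)=1$, and $|\kappa_x|\le1$ by the Cauchy-Schwarz inequality. By (25), multiplication by $\kappa_x$ maps ${}_0\mathcal H_{L-s}$ into ${}_s\mathcal H_L$.

Let $u_x$, for $x\in X_{L-s}$, be the scalar Lagrange functions of $X_{L-s}$, and let $\Lambda_0=\Lambda(X_{L-s})$. Then $\sum_x|u_x|\le\Lambda_0$ everywhere. For $f\in{}_s\mathcal H_L$ define

$$
f_0=\sum_{x\in X_{L-s}}f(x)\,\kappa_x\,u_x\in{}_s\mathcal H_L. \tag{26}
$$

This signal agrees with $f$ on $X_{L-s}$, and $\|f_0\|_\infty\le\Lambda_0\max_{X_{L-s}}|f|$. The same formula interpolates arbitrary data. Hence the space $Z$ of signals in ${}_s\mathcal H_L$ that vanish on $X_{L-s}$ has dimension $D$.

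To parameterise $Z$, let $\mathcal IP\in\Pi_{q,q}$ be the polynomial that agrees with $P$ on $X_{L-s}$. By Theorem 2 and Lemma 1, it is computed from these values in $O(L^2\log L)$ operations. The values themselves can be computed from the coefficients of $P$ at the same cost, by Lemma 1 and an FFT, because $X_{L-s}$ lies on an equiangular grid. Let $\mathcal R$ be the span of the $D$ monomials of $\Pi_{p,q}$ with $a>q$. Since $\Pi_{p,q}=\Pi_{q,q}\oplus\mathcal R$, the map $R\mapsto R-\mathcal IR$ identifies $\mathcal R$ with $Z$ through (25).

We choose the extra points by the maximal volume exchange method [13]. Applying (5) in each angle on the torus, and using $|f(-\theta,\varphi+\pi)|=|f(\theta,\varphi)|$, gives

$$
\|f\|_\infty\le2\max_{\mathcal G_{4L}}|f|. \tag{27}
$$

Evaluate a basis of $Z$ on $\mathcal G_{4L}$ and orthonormalise the columns, to obtain an $8L^2\times D$ matrix $\mathsf V$. Select a set $Y$ of $D$ rows by Gram-Schmidt orthogonalisation, always taking the row with the largest residual. After $i$ steps the squared residuals sum to $D-i$. The selected submatrix therefore satisfies $|\det\mathsf V_Y|\ge(8L^2)^{-D/2}$.

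While $\mathsf V\mathsf V_Y^{-1}$ has an entry of modulus greater than two, exchange the corresponding pair of rows. By Cramer's rule each exchange more than doubles $|\det\mathsf V_Y|$, which never exceeds one. There are thus $O(D\log L)$ exchanges, each a rank-one update of cost $O(DL^2)$. The whole selection costs $O(D^2L^2\log L)$.

At termination, the columns of $\mathsf V\mathsf V_Y^{-1}$ are the grid values of the Lagrange functions of $Z$ on $Y$. By (27), each of these functions has norm at most four. The set $Y$ is disjoint from $X_{L-s}$, since all of $Z$ vanishes there. If $|f|\le\epsilon$ on $X_{L-s}\cup Y$, then $f-f_0\in Z$ has modulus at most $(1+\Lambda_0)\epsilon$ on $Y$. Hence

$$
\|f\|_\infty\le\Lambda_0\epsilon+4D(1+\Lambda_0)\epsilon\le9D\Lambda_0\,\epsilon.
$$

For the forward transform, write $P=\mathcal IP+(R-\mathcal IR)$, where $R$ is the component of $P$ in $\mathcal R$. We compute $\mathcal IP$ and subtract its values on $Y$ from those of $P$. We recover $R$ by applying the stored inverse of the $D\times D$ matrix of the map $R\mapsto(R-\mathcal IR)|_Y$. We then compute $\mathcal IR$, assemble $P$ and apply Lemma 1. The inverse transform consists of evaluation on two equiangular grids. We conclude as follows.

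**Theorem 3.** *Let $1\le|s|<L$ and $D=2|s|(L-|s|)$. A deterministic precomputation of cost $O(D^2L^2\log L)$ produces a $D\times D$ matrix and a set $X$ of exactly $L^2-s^2$ points that determines every signal in ${}_s\mathcal H_L$, with*

$$
\Lambda(X)\le10^6\,|s|\,(L-|s|)^5.
$$

*Given these data, the forward and inverse transforms can be computed exactly in $O(L^2\log L+D^2)$ operations. For fixed $s$ this is $O(L^2\log L)$.*

## V. Evaluation

### A. Sampling

Fewer than $L^2-s^2$ samples cannot determine every signal in ${}_s\mathcal H_L$, so all three theorems use the optimal number. The table compares them with earlier schemes.

| Scheme | Spin | Samples | Forward transform | Bound on $\Lambda$ |
|---|---|---|---|---|
| McEwen & Wiaux [1] | any | $\sim2L^2$ | $O(L^3)$ | $O(\log^2L)$ |
| Extremal systems [11] | $0$ | $L^2$ | $O(L^4)$ after a dense factorisation | $L^2$ |
| Khalid *et al.* [8], Elahi *et al.* [9] | any | $L^2-s^2$ | $O(L^4)$ | no polynomial bound known to us |
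| Khalid [10] | $0$ | $L^2$ | $O(L^3)$ | no polynomial bound known to us |
| Theorem 1 | any | $L^2-s^2$ | $O(L^2\log^2L)$ | depends on the rings |
| Theorem 2 | $0$ | $L^2$ | $O(L^2\log L)$ | $O(L^4)$ |
| Theorem 3 | fixed $s\ne0$ | $L^2-s^2$ | $O(L^2\log L)$ | $O(L^5)$ |

The bound in the first row follows from trigonometric interpolation in each angle. It relies on redundancy, in view of the lower bound of order $\sqrt L$ for $L^2$ points.

### B. Precomputation

Theorems 1 and 2 need no stored data, since the construction of $X_L$ costs less than one transform. For fixed spin, Theorem 3 needs a single precomputation of cost $O(L^4\log L)$, after which $O(L^2)$ numbers are stored.

This precomputation can be avoided by sampling a signal of spin $s>0$ on $X_{L+s}$, which has $(L+s)^2$ points. Since $\Pi_{p,q}\subset\Pi_{p,p}$, the scalar algorithm then recovers $P$ in (25) in $O(L^2\log L)$ operations. Moreover, $\bar\kappa_xf\in{}_0\mathcal H_{L+s}$ for every $x$. Applying Theorem 2 to this signal at the point $x$ gives $\Lambda\le4\times10^4(L+s)^4$.

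### C. Accuracy and computation time

Errors of size at most $\epsilon$ in the samples change the reconstructed signal by at most $\Lambda\epsilon$. By Parseval's identity, they change the vector of harmonic coefficients by at most $\sqrt{4\pi}\,\Lambda\epsilon$ in Euclidean norm. Our bounds on $\Lambda$ are worst-case estimates, and we do not claim that their exponents are sharp.

The operation counts refer to exact arithmetic. We have not analysed rounding errors or carried out timing experiments. In particular, the monomial bases in Lemma 1 and Theorems 1 and 3 should not be expected to behave well in fixed precision. The first three steps of the scalar forward transform avoid these bases and return the signal on a full equiangular grid, to which any established floating-point transform may be applied.

### D. Applications

Measured signals are rarely exactly band-limited. Let $g$ be a bounded scalar signal, and let $\hat g$ be reconstructed from its samples on $X_L$, each with error at most $\epsilon$. For any $f\in{}_0\mathcal H_L$ we may apply (1) to $\hat g-f$, which gives

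$$
\|g-\hat g\|_\infty\le(1+\Lambda)\inf_{f\in{}_0\mathcal H_L}\|g-f\|_\infty+\Lambda\epsilon.
$$

Reconstruction from exact samples thus converges uniformly whenever the best approximation error is $o(L^{-4})$. This guarantee is relevant where acquisition is costly, as in diffusion imaging.

The sample set also fits existing data formats. When $L$ is a power of two, $X_L$ is one quarter of the standard $2L\times2L$ equiangular grid. The other three quarters of a band-limited map can be restored from it in $O(L^2\log L)$ operations.

## VI. Conclusions

Scalar signals band-limited at $L$ can be recovered exactly from $L^2$ samples in $O(L^2\log L)$ operations, with error amplification $O(L^4)$. This asymptotically halves the number of samples in the theorem of McEwen & Wiaux, and it lowers the complexity of both their transform and Khalid's by a factor of order $L/\log L$. To our knowledge, it is the first scheme with the optimal number of samples for which both a fast transform and polynomial stability have been proved. Spin signals admit fast exact transforms on $L^2-s^2$ samples, and polynomially stable ones after a precomputation. It remains open how far the exponent four can be lowered while keeping a fast transform, and whether the precomputation for spin can be removed without adding samples.
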